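# Extremal graphs for the Hardy–Littlewood maximal operator for every exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Soria and Tradacete proved that, for $0<p\le1$, the $\ell^p$ norm of the centered maximal operator on a connected $n$-vertex graph is minimized only by the complete graph and maximized only by the star. We solve this extremal problem for every $1<p<\infty$ and every $n$. The complete graph remains the only minimizer. The maximizers are complete bipartite graphs $K_{k,n-k}$ with arbitrary edges added inside the smaller part, for explicitly determined $k$. The star is the maximizer for all $n$ if and only if $p\le\log2/\log(4/3)$.

## 1. Introduction

Graphs $G=(V,E)$ are simple and connected, with $n\ge2$ vertices. Let $B(v,r)$ be the closed ball in the graph metric and $\langle f\rangle_B$ the mean of $f$ on $B$. Put
$$M_Gf(v)=\max_{r\ge0}\,\langle|f|\rangle_{B(v,r)},\qquad \|M_G\|_p=\sup_{f\ne0}\frac{\|M_Gf\|_p}{\|f\|_p}.$$
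We write $K_n$ for the complete graph and $S_n$ for the star.

### Previous results

The main theorem of Soria and Tradacete [ST, Theorem 3.1] states that for $0<p\le1$,
$$1+\frac{n-1}{n^p}\le\|M_G\|_p^p\le1+\frac{n-1}{2^p},$$
with equality only for $K_n$ and $S_n$, respectively. The proof reduces to point masses, which is not possible for $p>1$. In that range, [ST] gives the inequality $\|M_G\|_p\ge\|M_{K_n}\|_p$ and non-sharp estimates for $K_n$ and $S_n$.

González-Riquelme and Madrid [GM1] computed $\|M_{K_n}\|_2$ and $\|M_{S_n}\|_2$. In [GM2] they showed that extremizers for $K_n$ take two values. They also determined $\|M_{S_n}\|_p$ for $1<p\le2$, remarking that their proof adapts to $n>N(p)$, and proved $\lim_{p\to\infty}\|M_{S_n}\|_p^p=(1+\sqrt n)/2$ for $n\ge25$.

The theorem of [ST] has been extended to fractional and uncentered operators, again for exponents at most $1$; see [LLW, Theorem A and Theorem 1.1], where the centered fractional case is credited to Xiang and Zhao. Spherical maximal operators are treated in [LSZ]. To my knowledge, $\max_G\|M_G\|_p$ was not known for any $p\in(1,\infty)$, even $p=2$.

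### New results

Throughout, $1<p<\infty$ and $s=1/(p-1)$. For $1\le k\le n-1$ define
$$\Lambda_k=\max_{0\le b\le1}\frac{k+(n-k)\left(\frac{k+b}{k+1}\right)^p}{k+(n-k)b^p},\qquad \Lambda=\Lambda(n,p)=\max_{1\le k\le n-1}\Lambda_k .$$
As shown in Section 2, $\Lambda_k$ is the unique root $\lambda>1$ of
$$k\Big(\frac{n-k}{\lambda-1}\Big)^{s}+\lambda^{-s}=(k+1)^{1+s}.\tag{1}$$
Call $k$ *optimal* if $\Lambda_k=\Lambda$. Let $\mathcal G_{n,k}$ be the class of graphs obtained from $K_{k,n-k}$ by adding any set of edges inside the part of size $k$. Thus $\mathcal G_{n,1}=\{S_n\}$.

**Theorem 1.** *Let $n\ge2$ and $1<p<\infty$. Every connected graph $G$ with $n$ vertices satisfies*
$$\|M_{K_n}\|_p^p\le\|M_G\|_p^p\le\Lambda(n,p).$$
*Equality holds on the left if and only if $G=K_n$. Equality holds on the right if and only if $G\in\mathcal G_{n,k}$ for an optimal $k$. Every optimal $k$ is smaller than $\sqrt n$.*

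The upper bound and both equality statements are new. The next result describes the optimal $k$. Put $p_0=1$ and
$$p_k=\frac{\log(1+1/k)}{\log\big(1+\frac1{k(k+2)}\big)},\qquad\text{so that}\quad p_1=\frac{\log2}{\log(4/3)}=2.409\ldots,\quad p_2=3.442\ldots$$

**Theorem 2.**

(a) *If $1<p\le p_1$, then $S_n$ is the unique maximizer for every $n$. In particular, $\|M_G\|_2^2\le\frac18\big(n+4+\sqrt{n^2+8n}\big)$, with equality only for $S_n$.*

(b) *If $p_{k-1}<p\le p_k$, then for all large $n$ the maximizers are exactly the graphs in $\mathcal G_{n,k}$, and $\Lambda(n,p)/n\to k^{p-1}/(k+1)^p$. Hence the range in (a) is sharp.*

(c) *As $\min\{n,p\}\to\infty$,*
$$\Lambda(n,p)\sim\frac{n}{e\,(p-1)\,(1-n^{-1/(p-1)})}.$$
*In particular, $\Lambda\sim n/(e\log n)$ if also $p/\log n\to\infty$.*

We also remove the restrictions on $n$ and $p$ in the results of [GM2] on the star.

**Theorem 3.** *For all $n\ge2$ and $1<p<\infty$ we have $\|M_{S_n}\|_p^p=\Lambda_1$. Consequently $\lim_{p\to\infty}\|M_{S_n}\|_p^p=(1+\sqrt n)/2$ for all $n\ge2$.*

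To prove the upper bound in Theorem 1, we compare $(M_Gf(v))^p$ at each vertex with an explicit bound. The graph structure lets us match the vertices that exceed this bound with distinct neighbors. This cancels most of the excess, and convexity controls the rest.

## 2. One-variable estimates

Fix $\lambda>1$ and put $\mu=\lambda-1$. For $x>0$ let
$$\gamma(x)=\max_{b\ge0}\Big[\Big(\frac{x+b}{x+1}\Big)^p-\lambda b^p\Big].$$
Differentiation shows that the maximum is attained only at
$$b_x=\frac{x}{\lambda^s(x+1)^{1+s}-1}\in(0,1),$$
and that
$$\Big(\frac{x}{\gamma(x)}\Big)^s=\frac{(x+1)^{1+s}-\lambda^{-s}}{x}.\tag{2}$$
Since $b_x<1$, the function $\gamma$ is increasing and $0<\gamma<1$. By homogeneity,
$$\max_{b\ge0}\Big[\Big(\frac{xa+b}{x+1}\Big)^p-\lambda b^p\Big]=\gamma(x)a^p\qquad(a\ge0).\tag{3}$$
Clearing the denominator in the definition of $\Lambda_k$ shows that
$$\Lambda_k-\lambda\quad\text{has the same sign as}\quad(n-k)\gamma(k)-\mu k.\tag{4}$$
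Together with (2), this gives (1).

The AM–GM inequality gives $\gamma(1)\ge\max_b(b^{p/2}-\lambda b^p)=1/(4\lambda)$. Hence, by (4),
$$\lambda\ge\Lambda_1\quad\Longrightarrow\quad n\le(2\mu+1)^2.\tag{5}$$
This is the lower bound $(1+\sqrt n)/2$ for the star found in [GM2].

For $\theta,y\ge0$ define
$$h_\theta(y)=\min\{\lambda y+\theta,\ y+\lambda\theta\}=\lambda y+\theta-\mu(y-\theta)_+ .$$
Note that $h_\theta(y)\ge y+\theta$, and that $h_{\theta'}(y)\ge h_\theta(y)+\theta'-\theta$ when $\theta'\ge\theta$.

**Lemma 4.** *If $x\ge1$, $a,b\ge0$ and $\gamma(x)a^p\le\theta$, then $\big(\frac{xa+b}{x+1}\big)^p\le h_\theta(b^p)$.*

*Proof.* Let $t=(xa+b)/(x+1)$. By (3), $t^p\le\lambda b^p+\theta$. To prove $t^p\le b^p+\lambda\theta$, we may assume $t>b$. With $\rho=\lambda^{-1/p}$,
$$\frac{xa+\rho^2b}{x+1}=t-\frac{(1-\rho^2)b}{x+1}\ge\frac{1+\rho^2}2\,t\ge\rho t .$$
So (3) gives $\theta\ge(\rho t)^p-\lambda(\rho^2b)^p=(t^p-b^p)/\lambda$. ∎

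**From here to the end of Section 3, we take $\lambda=\Lambda(n,p)$.** Then $n\le(2\mu+1)^2$, and by (4),
$$\gamma(k)\le\frac{\mu k}{n-k}\qquad(1\le k\le n-1),\tag{6}$$
with equality exactly for optimal $k$.

**Lemma 5.** *If $r\ge0$ and $n\ge2r+1$, then $\sum_{j=1}^r\frac1{j+2}<\mu$.*

*Proof.* We may assume $r\ge1$. Since $\sqrt{2j+1}+\sqrt{2j-1}<2\sqrt{2j}\le j+2$, we have
$$\frac1{j+2}<\frac{\sqrt{2j+1}-\sqrt{2j-1}}2 .$$
The sum is therefore less than $(\sqrt{2r+1}-1)/2$, which is at most $\mu$ by (5). ∎

**Lemma 6.** *Every optimal $k$ satisfies $k<\sqrt n$.*

*Proof.* Let $k\ge2$ be optimal. Apply convexity to $\frac{k+b}{k+1}=\frac k{k+1}\cdot\frac{k-1+b}k+\frac1{k+1}$ to get $(k+1)\gamma(k)\le k\gamma(k-1)+1$. By (6),
$$1\ge\mu k\Big(\frac{k+1}{n-k}-\frac{k-1}{n-k+1}\Big)>\frac{2\mu k}{n-k}.$$
Thus $n>(2\mu+1)k\ge\sqrt n\,k$. ∎

For integers $1\le m\le n$ put
$$\omega(m)=\frac{n-m}{m+2}+\frac{m-1}{(m+1)(m+2)}=\frac{n-m+1-\frac2{m+1}}{m+2}.$$
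The last expression shows that $\omega$ is decreasing.

**Lemma 7.** *If $3\le m\le n$ and $\omega(m)\ge\mu$, then $\dfrac{\mu m}{\gamma(m/2)}>n+\mu m$.*

*Proof.* The hypothesis says
$$n\ge\lambda m+2\mu-1+\frac2{m+1}.\tag{7}$$
Also $\omega(3)\ge\mu$, that is, $n\ge5\mu+\frac52$. Together with $n\le(2\mu+1)^2$, this forces $\mu\ge\frac34$ and hence $n\ge7$.

If $m$ is even, (6) gives $\mu m/\gamma(m/2)\ge2n-m$. This exceeds $n+\mu m$, because $n>\lambda m$ by (7).

Now let $m=2k+1$. Apply convexity to
$$\frac{m+2b}{m+2}=\frac{k+1}{m+2}\cdot\frac{k+b}{k+1}+\frac{k+2}{m+2}\cdot\frac{k+1+b}{k+2}$$
and use (6). This gives
$$\gamma(m/2)\le\frac{(k+1)\gamma(k)+(k+2)\gamma(k+1)}{m+2}\le\frac{\mu(k+1)}{m+2}\Big(\frac k{n-k}+\frac{k+2}{n-k-1}\Big).\tag{8}$$
For $m=3$, using $\mu\le(2n-5)/10$ and $n\ge7$, we get
$$\frac{3\mu}{\gamma(3/2)}-(n+3\mu)\ge\frac{15(n-1)(n-2)}{2(4n-5)}-\frac{16n-15}{10}=\frac{11n^2-85n+75}{10(4n-5)}>0 .$$

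For $m\ge5$ put $j=m+1\ge6$. Then (7) reads $n\ge\lambda(j+1)-3+2/j$. So $(2\lambda-1)^2\ge n\ge7\lambda-3$, which forces $\lambda>\frac94$. Replacing $n-k$ by $n-k-1$ in (8) gives $\mu m/\gamma(m/2)\ge(1-j^{-2})(2n-j)$. Therefore
$$\begin{aligned}\frac{\mu m}{\gamma(m/2)}-(n+\mu m)&\ge n\Big(1-\frac2{j^2}\Big)-\lambda(j-1)-1+\frac1j\\&\ge\lambda\Big(2-\frac{2(j+1)}{j^2}\Big)-4+\frac3j\\&\ge\frac94\Big(2-\frac7{3j}\Big)-4+\frac3j=\frac12-\frac9{4j}>0 .\qquad∎\end{aligned}$$

## 3. The upper bound and its equality cases

Let $G\in\mathcal G_{n,k}$, and let $A$ be the part of size $k$. Then $B(v,1)=A\cup\{v\}$ for $v\notin A$. Testing with $f=1$ on $A$ and $f=b$ elsewhere gives $\|M_G\|_p^p\ge\Lambda_k$.

Now let $G$ be arbitrary and let $f\ge0$ be nonconstant. (Constant functions give the ratio $1<\lambda$.) Label the vertices by $[n]=\{1,\dots,n\}$ so that $f_1\ge\dots\ge f_n$. Put $g=M_Gf$ and $\sigma_m=f_1+\dots+f_m$. For each $v$, fix a ball $B_v$ centered at $v$, of integer radius, with $g_v=\langle f\rangle_{B_v}$. We must show that
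$$\Delta:=\sum_v(g_v^p-\lambda f_v^p)\le0,$$
and that $\Delta=0$ forces $G\in\mathcal G_{n,k}$ with $k$ optimal.

We will use the following observation several times.

> **(O)** Let $t=\langle f\rangle_B$. If a nonempty set $B'$ is obtained from $B$ by deleting vertices with $f\le t$ and adding vertices with $f\ge t$, then $\langle f\rangle_{B'}\ge t$.

### 3.1. Hubs and thresholds

Define
$$g_w^*=\max\{\langle f\rangle_B:\ B(w,1)\subseteq B\subseteq V\},\qquad H=\{w:\ g_w^*\le f_w\}.$$
Here $B$ ranges over arbitrary sets, not only balls. Call the elements of $H$ *hubs*. Since $g_w\le\max\{f_w,g_w^*\}$, we have $g_w=f_w$ on $H$ and $g_w\le g_w^*$ off $H$. Also $1\in H$ and $n\notin H$.

For $j\in[n]$ put
$$\alpha_j=\max_{\emptyset\ne A\subseteq H\cap[j]}\gamma(|A|)\langle f\rangle_A^p,\qquad\beta_j=\max_{2\le m\le j}\gamma(m/2)\Big(\frac{\sigma_m}m\Big)^p,$$
with $\beta_1=0$. Both sequences are nondecreasing, and $\beta_2\le\alpha_1$. If $[j]\subseteq H$, then $\beta_j\le\alpha_j$, because $\gamma$ is increasing.

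Let $i$ be the largest $j\in[n]$ such that $\alpha_j\ge\beta_j$ or $\omega(j)\ge\mu$. Then $i\ge2$, and
$$\alpha_u<\beta_u,\qquad\omega(u)<\mu,\qquad|H\cap[u]|\le u-1\qquad\text{for all }u>i.\tag{9}$$
Put $\eta=\max\{\alpha_i,\beta_i\}>0$. Define $\theta_v$ and $\delta_v$ recursively by
$$\theta_v=\eta\ \ (v\le i+1),\qquad\delta_v=(f_v^p-\theta_v)_+,\qquad\theta_{v+1}=\theta_v+\frac{\delta_v}{v+2}\ \ (v>i).$$
The sequence $\theta_v$ is nondecreasing. We claim that
$$\max\{\alpha_m,\beta_m\}\le\theta_{m+1}\qquad(m\in[n]).\tag{10}$$
This is clear for $m\le i$. For $m>i$, induction, (3) and convexity give, for all $b\ge0$,
$$\Big(\frac{\sigma_m+2b}{m+2}\Big)^p\le\frac{m+1}{m+2}(\lambda b^p+\theta_m)+\frac{f_m^p}{m+2}\le\lambda b^p+\theta_{m+1}.$$
By (3) again, $\beta_m\le\theta_{m+1}$. Since $\alpha_m<\beta_m$ by (9), this proves (10).

### 3.2. Bounds for averages

Let $m\in[n]$ and $b,c\ge0$. Lemma 4 and (10) give
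$$\Big(\frac{b+\sum_{u\in A}f_u}{|A|+1}\Big)^p\le h_{\theta_{m+1}}(b^p)\qquad(\emptyset\ne A\subseteq H\cap[m]).\tag{11}$$
For $m\ge2$, with $x=m/2$, they also give $\big(\frac{\sigma_m+2b}{m+2}\big)^p\le h_{\theta_{m+1}}(b^p)$. This holds for $m=1$ too, by (11), since $(f_1+2b)/3$ lies between $(f_1+b)/2$ and $b$. By convexity,
$$2\Big(\frac{\sigma_m+b+c}{m+2}\Big)^p\le h_{\theta_{m+1}}(b^p)+h_{\theta_{m+1}}(c^p).\tag{12}$$

The bound (11) can fail for $A=[m]$ when $[m]\not\subseteq H$. We measure the failure by
$$D_m=\sup_{b\ge0}\Big[\Big(\frac{\sigma_m+b}{m+1}\Big)^p-h_{\theta_{m+1}}(b^p)\Big]_+ .$$

**Lemma 8.**

(a) $D_m\le\lambda\theta_{m+1}$ *for all $m$.*

(b) $D_m\le\frac1{m+1}\sum_{u\in[m]\setminus H}\delta_u$ *for $m\le i$.*

(c) $D_m\le D_{m-1}+\frac{\delta_m}{(m+1)(m+2)}$ *for $m>i$.*

*Proof.* Fix $b\ge0$ and let $t=(\sigma_m+b)/(m+1)$.

(a) Taking $c=t$ in (12) gives $2t^p\le h_{\theta_{m+1}}(b^p)+t^p+\lambda\theta_{m+1}$.

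(b) Here $\theta_{m+1}=\eta$. Convexity and (11) with $A=H\cap[m]$ give
$$(m+1)t^p\le(|A|+1)h_\eta(b^p)+\sum_{u\in[m]\setminus H}f_u^p .$$
Now use $f_u^p\le\eta+\delta_u\le h_\eta(b^p)+\delta_u$.

(c) Put $y=h_{\theta_m}(b^p)+D_{m-1}\ge\theta_m$. By convexity,
$$t^p\le\frac{my+f_m^p}{m+1}\le y+\frac{\delta_m}{m+1}.$$
Now use $h_{\theta_{m+1}}(b^p)\ge h_{\theta_m}(b^p)+\frac{\delta_m}{m+2}$. ∎

### 3.3. The matching

Put $L_v=g_v^p-h_{\theta_v}(f_v^p)$, so that
$$g_v^p-\lambda f_v^p=\theta_v-\mu\delta_v+L_v.\tag{13}$$
Call $v$ *bad* if $L_v>0$. A bad vertex has $g_v>f_v$, so it is not a hub and $B_v$ has radius at least $1$.

**Lemma 9.**

(a) *If $v$ is bad, then $B_v$ contains a vertex $u\notin H$ with $f_u>g_v$.*

(b) *If distinct vertices $v,w$ lie in a set $B$ with $\langle f\rangle_B\ge\max\{g_v,g_w\}$, then $L_v+L_w\le0$.*

(c) *There is an injection $\pi$ from the bad vertices to the vertices that are not bad, such that each bad $v$ satisfies one of the following:*

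- *$\pi(v)\notin H$ and $L_v+L_{\pi(v)}\le0$;*
- *$\pi(v)\in H$ and $f_{\pi(v)}\ge g_v$.*

*Proof.* (a) Since $f_v<g_v$, the set $A=\{u\in B_v:f_u>g_v\}$ is a nonempty subset of $[v-1]$. By (O), $g_v\le\langle f\rangle_{A\cup\{v\}}$. If $A\subseteq H$, then (11) with $m=v-1$ gives $L_v\le0$, a contradiction.

(b) Let $t=\langle f\rangle_B$ and write $\{u:f_u>t\}=[m]$. Then $m<\min\{v,w\}$. If $m=0$, then $f=t$ on $B$, so $g_v=f_v$, $g_w=f_w$, and $L_v,L_w\le0$. Otherwise (O) gives $t\le(\sigma_m+f_v+f_w)/(m+2)$. The claim follows from (12), since $\theta_{m+1}\le\min\{\theta_v,\theta_w\}$.

(c) Every bad vertex $v$ has a neighbor $w$ with $g_w^*\ge g_v$. Indeed, if $B_v$ has radius at least $2$, any neighbor $w$ works, because $B_v\supseteq B(w,1)$. If the radius is $1$, the vertex $u$ from (a) is a neighbor, and $g_u^*>f_u>g_v$. Choose such a neighbor and call it $\pi(v)$.

Let $w=\pi(v)$, and choose $B\supseteq B(w,1)$ with $\langle f\rangle_B=g_w^*$. If another bad vertex $v'$ had $\pi(v')=w$, then (b) applied to $v,v'\in B$ would give $L_v+L_{v'}\le0$, which is impossible. So $\pi$ is injective.

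If $w\notin H$, then $g_w\le g_w^*$, and (b) gives $L_v+L_w\le0$. If $w\in H$, then $f_w\ge g_w^*\ge g_v$. In both cases $w$ is not bad. ∎

Let $X$ be the set of bad $v$ with $\pi(v)\in H$. By Lemma 9(c),
$$\sum_{v\notin H}L_v\le\sum_{v\in X}L_v.\tag{14}$$
Moreover,
$$n\ge2|X|+1.\tag{15}$$
To see this when $X\neq\emptyset$, take $v\in X$ with $g_v$ largest. The vertex $u$ from Lemma 9(a) has $g_u>g_v$ and $u\notin H$. So it lies outside the two disjoint sets $X$ and $\pi(X)$.

For $v\in X$ write $\{u:f_u\ge g_v\}=[m_v]$ and $w=\pi(v)$. Then $w\le m_v<v$, and (O) gives $g_v\le(\sigma_{m_v}+f_v)/(m_v+1)$. Since $v$ is bad, we also have $f_w^p\ge g_v^p>\theta_v\ge\theta_w$. Consequently
$$L_v\le D_{m_v},\qquad L_w=-\lambda\theta_w.\tag{16}$$

### 3.4. Summation

Put
$$\tau_w=\sum_{u\ge\max\{w,\,i+1\}}\frac{\delta_u}{(u+1)(u+2)},\qquad X_0=\{v\in X:\pi(v)\le i\},\qquad m_v'=\min\{m_v,i\}.$$
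Let $v\in X$ and $w=\pi(v)$. Use (16) and iterate Lemma 8(c).

- If $w\le i$, then $L_v\le D_{m_v'}+\tau_w$.
- If $w>i$, then $L_v\le D_{w-1}+\tau_w$. Hence $L_v+L_w\le\tau_w$, by Lemma 8(a) and (16).

The vertices $\pi(v)$, $v\in X$, are distinct hubs, so (9) gives
$$\sum_{v\in X}\tau_{\pi(v)}\le\sum_{u>i}\frac{(u-1)\,\delta_u}{(u+1)(u+2)}.$$
Also $\sum_{v=1}^n\theta_v=n\eta+\sum_{u>i}\frac{n-u}{u+2}\delta_u$. Now sum (13) over $v$, using (14) and the fact that $L_w\le0$ on $H$. We obtain
$$\Delta\le n\eta-\mu\sum_{u\le i}\delta_u+\sum_{w\in H\cap[i]}L_w+\sum_{v\in X_0}D_{m_v'}-\sum_{u>i}\big(\mu-\omega(u)\big)\delta_u.\tag{17}$$
The coefficients $\mu-\omega(u)$ in the last sum are positive by (9).

**Case 1: $\beta_i>\alpha_i$.** By the choice of $i$, we have $\omega(i)\ge\mu$. Since $\beta_2\le\alpha_1$, we have $\eta=\gamma(m/2)(\sigma_m/m)^p$ for some $3\le m\le i$, and $\omega(m)\ge\mu$. Convexity and Lemma 7 give
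$$\mu\sum_{u\le i}\delta_u\ge\mu\sum_{u\le m}(f_u^p-\eta)\ge\Big(\frac{\mu m}{\gamma(m/2)}-\mu m\Big)\eta>n\eta .$$
For $v\in X_0$, Lemma 8(a) and (16) give $D_{m_v'}\le\lambda\eta=-L_{\pi(v)}$. So (17) yields $\Delta<0$.

**Case 2: $\alpha_i\ge\beta_i$.** Then $\eta=\gamma(k)a^p$, where $A\subseteq H\cap[i]$, $1\le k=|A|\le n-1$, and $a=\langle f\rangle_A$.

List $X_0$ as $v_1,\dots,v_r$ with $\pi(v_1)<\dots<\pi(v_r)$. The set $[m_{v_j}']$ contains at least $j$ hubs. Either it contains only hubs, or $m_{v_j}'\ge j+1$. In both cases Lemma 8(b) gives
$$D_{m_{v_j}'}\le\frac1{j+2}\sum_{u\in[i]\setminus H}\delta_u .$$
By (15) and Lemma 5, $\sum_{j\le r}\frac1{j+2}<\mu$. For $w\in A$, (13) says that $\eta-\mu\delta_w+L_w=-\mu f_w^p$. Therefore (17) gives, for some $\varepsilon>0$,
$$\Delta\le(n-k)\eta-\mu\sum_{w\in A}f_w^p-\varepsilon\sum_{u\notin A}\delta_u\le\big((n-k)\gamma(k)-\mu k\big)a^p\le0.\tag{18}$$
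The last two steps use convexity and (6). This proves $\|M_G\|_p^p\le\Lambda$.

### 3.5. Equality

Suppose $\|M_G\|_p^p=\Lambda$. By compactness, some nonconstant $f\ge0$ has $\Delta=0$. We are then in Case 2, with equality throughout (18). So $k$ is optimal, $f=a$ on $A$, and $\delta_u=0$ off $A$. Since $A\subseteq[i]$, every $\theta_u$ equals $\eta$. Thus
$$f_u^p\le\eta<a^p\quad(u\notin A),\qquad\sum_{v\notin A}(g_v^p-\lambda f_v^p)=\mu ka^p=(n-k)\eta.\tag{19}$$

Suppose $v\notin A$ and $g_v^p-\lambda f_v^p\ge\eta$. Then $f_u\le g_v<a$ for all $u\notin A$. Hence
$$0=\sum_{u\in B_v}(f_u-g_v)\le\sum_{u\in A\cup\{v\}}(f_u-g_v),\tag{20}$$
that is, $g_v\le(ka+f_v)/(k+1)$. By (3), it follows that $g_v^p-\lambda f_v^p=\eta$, that $f_v=b_ka>0$, and that (20) is an equality. In particular $g_v^p>\eta$, so $f_u<g_v$ for all $u\notin A$. Equality in (20) now forces $B_v=A\cup\{v\}$.

Thus no term of the sum in (19) exceeds $\eta$. All its terms therefore equal $\eta$, and $B_v=A\cup\{v\}$ for every $v\notin A$. In particular, $V\setminus A$ is an independent set.

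If $k=1$, then $G=S_n$. If $k\ge2$, Lemma 6 gives $n-k>k$, so two vertices $v,v'\notin A$ have a common neighbor in $A$. Since $v'\notin B_v$, the ball $B_v$ has radius $1$, so $v$ is adjacent to all of $A$. Every other vertex outside $A$ is then at distance $2$ from $v$. By the same argument, it too is adjacent to all of $A$. Hence $G\in\mathcal G_{n,k}$.

## 4. The lower bound and its equality case

As noted in [ST], for $f\ge0$ we have $M_Gf\ge M_{K_n}f=\max\{f,\langle f\rangle_V\}$. This gives the lower bound in Theorem 1. Put $\lambda_0=\|M_{K_n}\|_p^p$. Testing with a point mass shows that $\lambda_0>1$.

We first recall from [GM2] why $K_n$ has a two-valued extremizer. Let $f\ge0$ be an extremizer, necessarily nonconstant, and let $A=\{f\ge\langle f\rangle_V\}$. Then
$$\|M_{K_n}f\|_p^p-\lambda_0\|f\|_p^p=(n-|A|)\langle f\rangle_V^p-(\lambda_0-1)\sum_Af^p-\lambda_0\sum_{V\setminus A}f^p .$$
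Replacing $f$ by its means on $A$ and on $V\setminus A$ preserves $A$ and $\langle f\rangle_V$, and does not decrease this expression. So some extremizer equals $a$ at $k$ vertices and $b$ at the others, where $a>\langle f\rangle_V>b$.

Suppose that $G\ne K_n$ and $\|M_G\|_p^p=\lambda_0$. Then every rearrangement $f$ of this extremizer satisfies $M_Gf=M_{K_n}f$. Choose $v$ with $B=B(v,1)\ne V$.

If $k<|B|$, place all the values $a$ in $B\setminus\{v\}$. Then
$$M_Gf(v)\ge\langle f\rangle_B>\langle f\rangle_V=M_{K_n}f(v),$$
a contradiction.

If $k\ge|B|$, arrange that $f=a$ on $B$. Let $f^t$ be obtained from $f$ by adding $t$ at one neighbor of $v$. The function
$$\varphi(t)=\|M_{K_n}f^t\|_p^p-\lambda_0\|f^t\|_p^p$$
is differentiable near $0$ and attains its maximum value $0$ there. So $\varphi(t)=o(t)$. For small $t>0$ we have $M_{K_n}f^t(v)=a$, whereas $M_Gf^t(v)\ge a+t/|B|$. Hence
$$\|M_Gf^t\|_p^p-\lambda_0\|f^t\|_p^p\ge\frac{pa^{p-1}}{|B|}\,t+o(t)>0,$$
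again a contradiction. This completes the proof of Theorem 1. ∎

## 5. Proof of Theorem 2

**Parts (a) and (b).** Put $c(x)=x^{p-1}/(x+1)^p$. This function increases strictly up to $x=p-1$ and then decreases strictly. A direct computation shows that $c(k+1)-c(k)$ has the sign of $p-p_k$. Taking $p=p_k$, we deduce $k+1<p_k<k+2$, so the sequence $p_k$ increases to infinity.

Let $p_{k-1}<p\le p_k$. Then $c(j)<c(k)$ for $j<k$, and $c(j)\le c(k)$ for $j>k$. Formula (2) can be written as
$$\big(j/\gamma(j)\big)^s=c(j)^{-s}-\lambda^{-s}/j .$$
Hence $\gamma(j)/j<\gamma(k)/k$ for $k<j\le n-1$. Taking $\lambda=\Lambda_k$ in (4), we get $(n-j)\gamma(j)/j<\mu$, and so $\Lambda_j<\Lambda_k$. For $k=1$ this proves (a). The value at $p=2$ comes from solving (1).

For fixed $j$ we have $\Lambda_j\ge1+(n-j)c(j)\to\infty$ as $n\to\infty$. Then (1) gives $\Lambda_j/n\to c(j)$. So for large $n$ we also have $\Lambda_j<\Lambda_k$ for all $j<k$. This proves (b).

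**Part (c).** Let $\lambda=\Lambda$, and note that $\lambda\le n$ by definition. Put
$$\psi(z)=\frac{1-e^{-sz}}s,\qquad Y=\psi(\log n),\qquad y_k=\psi\big(\log((k+1)\lambda)\big).$$
Then $\frac12\min\{\log n,\,p-1\}\le Y\le\log n$, so $Y\to\infty$. The function $\psi$ is increasing and concave with $\psi(0)=0$. Hence $\psi(tz)$ lies between $\psi(z)$ and $t\psi(z)$ for all $t,z>0$.

By (2), $k/\gamma(k)=(k+1)(1+sy_k/k)^{1/s}$. Since $sy_k<1$ and $\frac z{1+z}\le\log(1+z)\le z$,
$$ey_k\le(k+1)e^{y_k/(k+1)}\le\frac k{\gamma(k)}\le(k+1)e^{y_k/k}.$$
For $k=\lceil Y\rceil$ we have $y_k\le(1+o(1))Y$. So (6) gives $\mu\ge(1-o(1))\,n/(eY)$.

It follows that $\log\lambda\ge(1-o(1))\log n$, and hence $y_k\ge(1-o(1))Y$ uniformly in $k$. For an optimal $k$,
$$\mu=\frac{(n-k)\gamma(k)}k\le\frac n{ey_k}\le(1+o(1))\frac n{eY}.$$
Thus $\Lambda\sim n/(eY)$, as claimed. ∎

## 6. Proof of Theorem 3

The bound $\|M_{S_n}\|_p^p\ge\Lambda_1$ was shown at the start of Section 3. For the converse, take $\lambda=\Lambda_1$, so that (5) and Lemma 4 apply. Let $f\ge0$ be nonconstant, and put $a=\max f$ and $t=\langle f\rangle_V<a$.

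As in [GM2], we may assume that $f=a$ at the center. Indeed, swapping the central value with the maximum does not decrease the maximal function attached to any value. Then $g=M_{S_n}f$ equals $a$ at the center and $\max\{(a+f_v)/2,\,t\}$ at each leaf $v$.

Put $\eta=\gamma(1)a^p$ and $\delta_v=(f_v^p-\eta)_+$. By (4), $(n-1)\eta=\mu a^p$. Let $Z$ be the set of leaves with $(a+f_v)/2<t$, let $z=|Z|$, and let $U$ be the set of other leaves.

We have $a-f_v>2(a-t)$ on $Z$, while $\sum_V(a-f_v)=n(a-t)$. So $z<n/2$. It follows from (5) that $z/n\le\mu$: for $n\ge4$ we have $\mu\ge\frac12$, for $n=3$ we have $\mu>\frac13$, and for $n=2$ we have $z=0$.

For $u\in U$, Lemma 4 gives $g_u^p-\lambda f_u^p\le\eta-\mu\delta_u$. If $z\ge1$, put $b=\langle f\rangle_Z$. Since $(a+zb)/(z+1)\le(a+b)/2$, convexity and (3) give
$$nt^p\le(z+1)(\eta+\lambda b^p)+\sum_{u\in U}(\eta+\delta_u)\le n(\eta+\lambda b^p)+\sum_{u\in U}\delta_u .$$
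Hence $\sum_{v\in Z}(g_v^p-\lambda f_v^p)\le z\eta+\frac zn\sum_{u\in U}\delta_u$. Adding the contributions of the center, $U$ and $Z$, we obtain
$$\|g\|_p^p-\lambda\|f\|_p^p\le-\mu a^p+(n-1)\eta-\Big(\mu-\frac zn\Big)\sum_{u\in U}\delta_u\le0 .$$
So $\|M_{S_n}\|_p^p=\Lambda_1$.

Finally, $\Lambda_1$ stays in the compact interval $[(1+\sqrt n)/2,\,n]$. Expand (1), with $k=1$, to first order as $s\to0$. Every limit point $\lambda$ of $\Lambda_1$ then satisfies $4\lambda(\lambda-1)=n-1$, so $\lambda=(1+\sqrt n)/2$. ∎
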